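\documentclass{amsart}

\usepackage[all]{xy}
\usepackage[mathscr]{eucal}
\usepackage{amssymb}

\newcommand{\holim}{\operatornamewithlimits{holim}}
\newcommand{\LL}{\mathbb{L}^{-\infty}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\pto}{\rightharpoonup}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{coro}[lem]{Corollary}
\newtheorem*{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\begin{document}
\title{Finite Covers and the Algebraic $L$-theory Assembly Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rosenthal's theorem that the $L$-theory assembly map for the family of finite subgroups is split injective when the universal space has a suitable compactification. One Mayer--Vietoris argument for a finite cover is applied twice, to the group and to its finite subgroups. Infinite products, homotopy fixed sets, Steenrod homology and the Conner Conjecture are not needed. As a result, the theorem holds with no assumption on the lower $K$-theory of the coefficient ring.
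\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the $L$-groups of infinite group rings comes from comparing them with homology through an assembly map. When that map splits, a computable group appears as a direct summand of $L$-theory. Carlsson and Pedersen~\cite{cp} found such a splitting for torsion free groups whose universal space can be compactified in a controlled way. Rosenthal extended their theorem to groups with torsion, first in $K$-theory~\cite{rosK} and then in $L$-theory~\cite{rosL}. This paper proves the $L$-theory result by a simpler method and under fewer hypotheses.

Write $\mathfrak{f}$ for the family of finite subgroups of a discrete group $\Gamma$. Suppose that $\Gamma$ has a finite $\Gamma$-CW model $\cE$ for $E\Gamma(\mathfrak{f})$, and that $\cE$ has a compactification $X=\cE\sqcup Y$ with the following properties.
\begin{itemize}
\item $X$ is metrizable, and the action on $\cE$ extends to $X$.
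\item The fixed set $X^G$ of each $G\in\mathfrak{f}$ is contractible.
\item The action is \emph{small at infinity}: given a compact $K\subseteq\cE$ and a neighborhood $N\subseteq X$ of a point $y\in Y$, there is a neighborhood $N'$ of $y$ such that every translate of $K$ meeting $N'$ lies in $N$.
\end{itemize}

\begin{theorem}
For such a group $\Gamma$ and any ring with involution $R$, the assembly map
$H_*^{\Gamma}(\cE;\LL(R\Gamma_x))\to L_*^{\langle-\infty\rangle}(R\Gamma)$
is split injective.
\end{theorem}

The main theorem of~\cite{rosL} reaches this conclusion under two further assumptions: that $\cE^G$ is dense in $X^G$, and that $K_{-i}(RG)=0$ for large $i$, for every $G\in\mathfrak{f}$. The second is there to make $\LL$ commute with infinite products, which it does not do in general~\cite{winges}. The later descent arguments of Bartels--Rosenthal~\cite{br}, Kasprowski~\cite{kas} and Bunke--Engel--Kasprowski--Winges~\cite{bekw} also depend on compatibility with infinite products. The argument given here does not.

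\subsection{A Brief Outline}

The proof in~\cite{rosL} compares fixed sets with homotopy fixed sets, identifies controlled $L$-theory with Steenrod homology, and treats a finite subgroup by filtering $X$ by conjugacy classes of fixed sets and applying the Conner Conjecture to the orbit spaces. We proceed differently. It is enough to show that the map from the fiber of the assembly map to its source is null. The source is a \emph{finite} homotopy limit of local pieces, indexed by the stars of a simplicial complex, and each piece involves only a finite group $G$. By smallness, the map to such a piece factors through the reduced $G$-homology of every sufficiently fine polyhedral approximation to $X$. These reduced homologies form a pro-null tower, and a finite homotopy limit of pro-null towers is pro-null. Pro-nullity for $G$ follows from the same reasoning by induction on the order of $G$.

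Several ideas are borrowed. Factoring the obstruction through the homology of the compactification, in a family over the classifying space, is the strategy of~\cite{cp}; see also Ferry--Weinberger~\cite{fw} and, for Mayer--Vietoris arguments in the analytic setting, Higson~\cite{higson}. Mapping a controlled theory to polyhedral approximations, instead of computing it, comes from Carlsson and Pedersen's work on \v{C}ech homology~\cite{cp2}. Our form of the controlled categories imitates Paschke duality~\cite{hr}. Separating a fixed set from its complement is the usual induction of equivariant topology.

Three things are quoted without proof: the formal properties of $\LL$ (Section~\ref{l}), the controlled description of the assembly map (Theorem~\ref{hp}), and the continuity of homotopy classes under inverse limits (Section~\ref{finite}). Section~\ref{control} sets up the categories, and Section~\ref{assembly} relates them to assembly. Section~\ref{covers} contains the Mayer--Vietoris argument. It is applied to $\Gamma$ in Section~\ref{proof} and to the finite subgroups in Section~\ref{finite}.

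\section{Preliminaries}

\subsection{The $\LL$ Functor}\label{l}

Ranicki's ultimate lower quadratic $L$-theory~\cite{ranicki} is a functor $\LL$ from small additive categories with involution to spectra. We use the following properties; see \cite[Section 4]{cp} and \cite[Section 5]{bl}.

1. It takes involution preserving equivalences to weak equivalences, and it commutes with finite products.

2. It vanishes on a category with an Eilenberg swindle, that is, an involution preserving additive endofunctor $F$ with a natural unitary isomorphism $F\cong\mathrm{id}\oplus F$.

3. If $\mathcal{U}$ is Karoubi filtered by a subcategory $\mathcal{A}$ that is invariant under the involution, then $\LL(\mathcal{A})\to\LL(\mathcal{U})\to\LL(\mathcal{U}/\mathcal{A})$ is a homotopy fibration.

A map of spectra is called \emph{null} if it is zero in the stable homotopy category.

\subsection{Continuously Controlled Algebra}\label{control}

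The group $\Gamma$ is countable, since it acts properly and cocompactly on the connected complex $\cE$. Let $\Lambda\leq\Gamma$, and let $Z$ be a locally compact separable metric space on which $\Lambda$ acts by homeomorphisms.

An object of $\cO^\Lambda(Z)$ is a $\Lambda$-invariant subset $S\subseteq\Gamma\times\mathbb{N}$ with a $\Lambda$-map $S\to Z$, $s\mapsto|s|$. It should be viewed as a basis of a free $R\Lambda$-module, placed over $Z$. Up to isomorphism, every countable free $\Lambda$-set over $Z$ occurs, so disjoint union provides direct sums. A morphism $S\to S'$ is a matrix $(\phi_{ts})_{t\in S',s\in S}$ over $R$, with $\phi_{\lambda t,\lambda s}=\phi_{ts}$, that has finitely many non-zero entries in each row and column and satisfies the condition below. From now on \emph{entry} means non-zero entry. The \emph{ends} of $\phi_{ts}$ are $|s|$ and $|t|$, and its \emph{length} is $d(|s|,|t|)$.
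\begin{enumerate}
\item[(C)] For each compact $K\subseteq Z$ and each $\epsilon>0$, only finitely many entries of length at least $\epsilon$ have an end in $K$.
\end{enumerate}
By uniform continuity at compact sets, (C) does not depend on the metric. To see that it is closed under composition, shrink $\epsilon$ until the closed $\epsilon$-neighborhood $K'$ of $K$ is compact. An entry of $\psi\phi$ that has length at least $\epsilon$ and an end in $K$ arises from a pair of entries, one of which has length at least $\epsilon/2$ and an end in $K'$. There are finitely many such pairs, because rows and columns are finite. The involution on $\cO^\Lambda(Z)$ is the conjugate transpose.

Let $A\subseteq Z$ be closed and invariant, and put $W=Z-A$. A morphism is \emph{locally finite on $W$} if each compact subset of $W$ contains ends of only finitely many of its entries. These morphisms form an ideal. Indeed, suppose that $\phi$ is one, and take $K\subseteq K'\subseteq W$ as above. If a pair of entries contributes to an entry of $\psi\phi$ or $\phi\psi$ with an end in $K$, then either the entry of $\phi$ has an end in $K'$, or the entry of $\psi$ has an end in $K$ and length at least $\epsilon$.

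Let $\cO^\Lambda(Z)_A$ be the full subcategory of objects whose identity is locally finite on $W$. A morphism in the ideal factors through the basis elements of its source that occur in its entries, and likewise for its target. Hence the decompositions $S=S_0\sqcup S_1$ with $S_0\in\cO^\Lambda(Z)_A$ form a Karoubi filtration, and the quotient category is obtained by dividing out the ideal. Set
\[ \cD^\Lambda(Z)=\cO^\Lambda(Z)/\cO^\Lambda(Z)_\emptyset,\qquad
\OO^\Lambda(Z)=\LL(\cO^\Lambda(Z)),\qquad \DD^\Lambda(Z)=\LL(\cD^\Lambda(Z)). \]

Passing to a subgroup of $\Lambda$ gives forgetful functors on $\cO$ and $\cD$. A proper $\Lambda$-map acts on both by moving the basis elements. A \emph{partial map} $f:Z\pto Z'$ is a proper map defined on an open subset $W\subseteq Z$; an example is the \emph{restriction} $Z\pto W$. If $f$ is equivariant, it induces a functor $\cD^\Lambda(Z)\to\cD^\Lambda(Z')$: delete the basis elements that are not over $W$, with their rows and columns, and move the others by $f$. This respects composition of morphisms, because the lost terms factor through an object over $Z-W$ and so are locally finite on $W$. All of these constructions preserve the involution and are strictly functorial.

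Call $Z$ \emph{tame} if it has an invariant metric whose closed balls are compact. A locally finite simplicial $\Lambda$-complex is tame if it is finite or connected. Tameness passes to closed invariant subsets. It also passes to an open invariant subset $W=Z-A$, using the metric $d(x,y)+|d(x,A)^{-1}-d(y,A)^{-1}|$. Here and below, $d(x,\emptyset)=\infty$.

\begin{lem}\label{excision}
If $Z$ is tame and $A\subseteq Z$ is closed and invariant, then
$\DD^\Lambda(A)\to\DD^\Lambda(Z)\to\DD^\Lambda(Z-A)$ is a homotopy fibration.
\end{lem}

\begin{proof}
Put $W=Z-A$ and drop $\Lambda$ from the notation. The decompositions above also filter $\cD(Z)$ by the full subcategory $\cD(Z)_A$ on the objects of $\cO(Z)_A$, with quotient $\cO(Z)/\cO(Z)_A$. We identify the two outer terms.

The functor $\cD(A)\to\cD(Z)_A$ is fully faithful. Given an object of its target, discard the basis elements at distance at least $1$ from $A$; they are locally finite on $Z$. Move each remaining one to a nearest point of $A$. This can be done equivariantly, as the basis is a free $\Lambda$-set. The identity matrix from the old positions to the new ones satisfies (C), since an entry of length at least $\epsilon$ with an end in $K$ has its old end in the compact subset $\{z: d(z,K)\leq1,\ d(z,A)\geq\epsilon\}$ of $W$. So this functor is an equivalence.

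Next consider the restriction $\cO(Z)/\cO(Z)_A\to\cD(W)$. Each object of the source is isomorphic to its part over $W$, and on such objects the functor is faithful by definition. It is surjective on objects. To see that it is full, take a morphism of $\cO(W)$ and delete every entry whose length exceeds the distance from one of its ends to $A$. A deleted entry with an end in a compact $K\subseteq W$ has length greater than $d(K,A)/2$, so the deleted part is locally finite on $W$. A remaining entry of length at least $\epsilon$ has both ends at distance at least $\epsilon$ from $A$, so the remaining part satisfies (C) over $Z$.
\end{proof}

\subsection{The Continuously Controlled Assembly Map}\label{assembly}

For a $\Lambda$-CW complex $Z$, let $\mathcal{B}_\Lambda(Z)$ be the category $\mathcal{B}_\Lambda(Z\times[0,1],Z\times1;R)$ of Hambleton and Pedersen. An object is an equivariant family of finitely generated based free $R\Lambda_z$-modules, indexed by a locally finite, relatively $\Lambda$-compact set of points $z\in Z\times[0,1)$. Morphisms are equivariant and continuously controlled at $Z\times1$. Call the second coordinate the \emph{height}. The objects with heights bounded away from $1$ define a Karoubi filtration, and we write $h^\Lambda(Z)$ for $\LL$ of the quotient, which is the category of germs at $Z\times 1$.

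\begin{theo}\cite[Sections 7 and 8]{hp}\label{hp}
The functor $h^\Lambda$ is $\Lambda$-homotopy invariant. The map $\Omega h^\Lambda(Z)\to\Omega h^\Lambda(\bullet)$ induces the assembly map $H^\Lambda_*(Z;\LL(R\Lambda_x))\to L_*^{\langle-\infty\rangle}(R\Lambda)$ on homotopy groups.
\end{theo}

This is also how the assembly map is defined in~\cite{rosL}. For the complexes that concern us, the height can be forgotten.

\begin{prop}\label{model}
Let $Z$ be a non-empty finite $\Lambda$-CW complex with finite isotropy. There is a natural weak equivalence $h^\Lambda(Z)\simeq\DD^\Lambda(Z)$, and a natural homotopy fibration
\[ \OO^\Lambda(Z)\to\DD^\Lambda(Z)\simeq h^\Lambda(Z)\to h^\Lambda(\bullet). \]
\end{prop}

\begin{proof}
An object of $\mathcal{B}_\Lambda(Z)$ has finitely many orbits of basis elements below any height less than $1$. So a sequence of distinct basis elements over a compact subset of $Z$ has heights tending to $1$. It follows that continuous control in the $Z$-direction is condition (C), and that control in the height direction is implied by the finiteness of rows and columns. Forgetting heights is therefore a fully faithful functor $\mathcal{B}_\Lambda(Z)\to\cO^\Lambda(Z)$. It is an equivalence, because the $n$-th orbit of a basis can be placed at height $1-1/n$. It matches the two filtering subcategories, since each consists of the objects with finitely many orbits.

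For both $Z$ and $\bullet$, the filtering subcategory is equivalent to the category of finitely generated free $R\Lambda$-modules. The category $\mathcal{B}_\Lambda(\bullet)$ has the usual swindle, which pushes copies of an object toward height $1$. Comparing the Karoubi fibrations for $Z$ and $\bullet$ gives the stated fibration.
\end{proof}

\begin{coro}\label{formal}
Let $G\leq\Gamma$ be finite.
\begin{enumerate}
\item[i.] If $\OO^\Gamma(\cE)\to\DD^\Gamma(\cE)$ is null, then the assembly map is split injective.
\item[ii.] A map of non-empty finite $G$-CW complexes that is $G$-homotopic to a constant map induces a null map on $\OO^G$.
\item[iii.] If $A$ is a non-empty invariant subcomplex of a finite simplicial $G$-complex $Z$, then $\OO^G(A)\to\OO^G(Z)\to\DD^G(Z-A)$ is a homotopy fibration.
\end{enumerate}
\end{coro}

\begin{proof}
Part (i) is immediate from Proposition~\ref{model}. That proposition also shows that $\OO^G$ is $G$-homotopy invariant and vanishes on a point, which gives (ii). For (iii), replace the first two terms in Lemma~\ref{excision} by their homotopy fibers over $h^G(\bullet)$.
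\end{proof}

\subsection{Finite Covers}\label{covers}

Let $P$ be a tame simplicial $\Lambda$-complex with finite stabilizers and finitely many orbits of simplices. Assume that no edge joins two vertices in the same orbit, as is the case for a barycentric subdivision. Then the stabilizer $\Lambda_\sigma$ of a simplex fixes its vertices, so $\Lambda_\tau\leq\Lambda_\sigma$ when $\sigma\subseteq\tau$. Let $V_\sigma$ be the open star of $\sigma$, consisting of the points whose coordinates at the vertices of $\sigma$ are all positive. Fix an invariant set $B$ of vertices. Let $\Sigma$ be the set of simplices with all vertices in $B$, and put $U=\bigcup_{v\in B}V_v$.

A \emph{system} $Z$ consists of spaces $Z_\sigma$ for $\sigma\in\Sigma$, partial maps $Z_\sigma\pto Z_\tau$ for $\sigma\subseteq\tau$, and homeomorphisms $\lambda:Z_\sigma\to Z_{\lambda\sigma}$ for $\lambda\in\Lambda$, compatible with composition and with each other. A morphism of systems is a family of partial maps commuting with this structure. A system is \emph{compact} if its spaces are compact and its maps are everywhere defined. Morphisms between compact systems are required to be everywhere defined.

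The stars, with their restriction maps, form a system $V$. Any $\Lambda$-space $Z$ is a constant system, and a partial $\Lambda$-map $Z\pto U$ determines a morphism $Z\to V$ by restriction.

For a non-empty subset $I$ of the finite set $B/\Lambda$, let $\Sigma_I$ consist of the simplices that have one vertex in each orbit $i\in I$ and no other vertices. Define
\[ \cD_I(Z)=\Big(\prod_{\sigma\in\Sigma_I}\cD^{\Lambda_\sigma}(Z_\sigma)\Big)^\Lambda, \]
where $\Lambda$ acts by translating bases and their positions. The group $\Lambda_\sigma$ acts trivially on the factor indexed by $\sigma$. So $\cD_I(Z)$ is just the finite product of the $\cD^{\Lambda_\sigma}(Z_\sigma)$ over representatives of $\Sigma_I/\Lambda$. For $I\subseteq J$, each simplex in $\Sigma_J$ has exactly one face in $\Sigma_I$. The maps of the system and the forgetful functors therefore make $I\mapsto\cD_I(Z)$ a strictly commutative diagram. Set
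\[ \DD(\Sigma;Z)=\holim_{\emptyset\neq I\subseteq B/\Lambda}\LL(\cD_I(Z)). \]
For compact systems, define $\OO(\Sigma;Z)$ in the same way from $\cO$. If $Z$ is a constant system, the forgetful functors give a map $\DD^\Lambda(Z)\to\DD(\Sigma;Z)$, and similarly for $\OO$.

\begin{lem}\label{mv}
The composite $\DD^\Lambda(U)\to\DD(\Sigma;U)\to\DD(\Sigma;V)$ is a weak equivalence.
\end{lem}

\begin{proof}
For an orbit $i\in B/\Lambda$ put $U_i=\bigcup_{v\in i}V_v$. Put $U_I=\bigcap_{i\in I}U_i$, with $U_\emptyset=U$. By Lemma~\ref{excision}, the homotopy fiber of a restriction $\DD^\Lambda(W)\to\DD^\Lambda(W\cap U_i)$ is $\DD^\Lambda(W-U_i)$, naturally with respect to restriction in $W$. Apply this to each $i$ in turn. The total fiber of the cube $I\mapsto\DD^\Lambda(U_I)$ is then $\DD^\Lambda(U-\bigcup_iU_i)=\DD^\Lambda(\emptyset)$, which is contractible. Thus $\DD^\Lambda(U)\simeq\holim_{I\neq\emptyset}\DD^\Lambda(U_I)$.

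For non-empty $I$, the space $U_I$ is the disjoint union of the open sets $V_\sigma$, $\sigma\in\Sigma_I$. By (C), the entries of a morphism that join different $V_\sigma$ are locally finite on $U_I$. Hence restriction to the pieces is an equivalence $\cD^\Lambda(U_I)\to\cD_I(V)$, with inverse given by summing over $\sigma$. This equivalence is natural in $I$.
\end{proof}

A tower of spectra $M_0\leftarrow M_1\leftarrow\cdots$ is \emph{pro-null} if for each $j$ some map $M_k\to M_j$ is null. In a fibration of towers $M'\to M\to M''$, if $M'$ and $M''$ are pro-null then so is $M$. Indeed, choose $k$ with $M'_k\to M'_j$ null, and then $l$ with $M''_l\to M''_k$ null. The map $M_l\to M_k$ lifts to $M'_k$, so $M_l\to M_j$ is null. It follows that finite products and homotopy pullbacks of pro-null towers are pro-null. So are homotopy limits over the non-empty subsets of a finite set, since these are iterated homotopy pullbacks.

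\begin{prop}\label{key}
Let $Z_0\leftarrow Z_1\leftarrow\cdots$ be a tower of compact systems with a morphism $Z_0\to V$. Suppose that the tower $\OO^{\Lambda_\sigma}(Z_{k,\sigma})$ is pro-null for every $\sigma\in\Sigma$. Then there is a $k$ with the following property. If $Z$ is a compact $\Lambda$-space and $f:Z\pto U$ is a partial $\Lambda$-map whose associated morphism factors as $Z\to Z_k\to Z_0\to V$, then $f_*:\OO^\Lambda(Z)\to\DD^\Lambda(U)$ is null.
\end{prop}

\begin{proof}
The tower $\OO(\Sigma;Z_k)$ is pro-null by the preceding paragraph. Choose $k$ so that the map $b$ in the commutative diagram
\[ \xymatrix{
\OO^\Lambda(Z)\ar[r]\ar[d]_{f_*} & \OO(\Sigma;Z_k)\ar[r]^b & \OO(\Sigma;Z_0)\ar[d] \\
\DD^\Lambda(U)\ar[rr]^{\simeq} & & \DD(\Sigma;V) } \]
is null. The bottom map is a weak equivalence by Lemma~\ref{mv}.
\end{proof}

\section{The Main Theorem}\label{main}

Let $\Gamma$, $\cE$, $X$ and $Y$ be as in the introduction. Crystallographic groups and word hyperbolic groups provide examples; see~\cite[Section 3]{rosL}.

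\begin{theorem}
For every ring with involution $R$, the assembly map
$H_*^{\Gamma}(\cE;\LL(R\Gamma_x))\to L_*^{\langle-\infty\rangle}(R\Gamma)$
is split injective.
\end{theorem}

The contractibility of the fixed sets enters only through the next result, which is proved in Section~\ref{finite}.

\begin{theo}\label{pronull}
Let $G\leq\Gamma$ be finite, and let $X_0\leftarrow X_1\leftarrow\cdots$ be a tower of finite simplicial $G$-complexes and continuous $G$-maps. Suppose that $(\varprojlim X_k)^H$ is contractible for every $H\leq G$. Then the tower $\OO^G(X_k)$ is pro-null.
\end{theo}

\subsection{The Proof}\label{proof}

Smallness at infinity enters only through the following lemma.

\begin{lem}\label{small}
The inclusion $\cE\subseteq X$ induces a functor $\cO^\Gamma(\cE)\to\cO^\Gamma(X)$.
\end{lem}

\begin{proof}
Use a metric on $X$ throughout, and let $\phi$ be a morphism of $\cO^\Gamma(\cE)$. Choose a compact $K_0\subseteq\cE$ whose translates cover $\cE$. By (C), the entries of $\phi$ with an end in $K_0$ have both ends in some compact $K\subseteq\cE$. By invariance, every entry has both ends in a translate of $K$. Given $\epsilon>0$, apply smallness to the $\epsilon/3$-ball about each point of $Y$. This yields an open set $N\supseteq Y$ such that each translate of $K$ meeting $N$ has diameter less than $\epsilon$. An entry of length at least $\epsilon$ then has its ends in the compact set $X-N\subseteq\cE$, so there are only finitely many such entries.
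\end{proof}

\begin{proof}[Proof of the main theorem]
Choose a relatively compact open set $W\subseteq\cE$ whose translates cover $\cE$. Let $P$ be the barycentric subdivision of the nerve of the cover $(\gamma W)_{\gamma\in\Gamma}$. It is connected and locally finite, with finite stabilizers and finitely many orbits of simplices. We use Section~\ref{covers} with $\Lambda=\Gamma$ and $B$ the set of all vertices, so that $U=P$.

An invariant partition of unity gives a $\Gamma$-map $f:\cE\to P$, which is proper because both actions are proper and cocompact. By the universal property of $\cE$, it has a left $\Gamma$-homotopy inverse. So $\DD^\Gamma(\cE)\to\DD^\Gamma(P)$ is split injective, by Theorem~\ref{hp} and Proposition~\ref{model}. Regard $f$ as a partial map $X\pto P$. By Lemma~\ref{small}, the composite $\OO^\Gamma(\cE)\to\DD^\Gamma(\cE)\to\DD^\Gamma(P)$ factors through
\[ f_*:\OO^\Gamma(X)\to\DD^\Gamma(P). \]
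By Corollary~\ref{formal}(i), it suffices to show that $f_*$ is null. We construct a tower to which Proposition~\ref{key} applies.

\emph{Coordinates.} Rescale the barycentric coordinates $(p_v)_{v\in B}$ of each point $p\in P$ so that the largest equals $1$. The function $x_v=f(x)_v$ has compact support in $\cE$, and we extend it by zero to $X$. Choose continuous functions $c_n:X\to[0,1]$, $n\in\mathbb{N}$, that separate points, and set $x_{(\gamma,n)}=c_n(\gamma^{-1}x)$. Together these coordinates embed $X$ equivariantly in $[0,1]^Q$, where $Q=B\sqcup(\Gamma\times\mathbb{N})$.

For one vertex $v$ in each orbit, exhaust $Q$ by finite $\Gamma_v$-invariant sets $F_{0,v}\subseteq F_{1,v}\subseteq\cdots$, with $F_{0,v}$ containing $v$ and its neighbors. Put $F_{k,\gamma v}=\gamma F_{k,v}$ and $F_{k,\sigma}=\bigcap_{v\in\sigma}F_{k,v}$. These sets shrink as $\sigma$ grows, and they exhaust $Q$ as $k$ grows. Each contains the vertices of every simplex that contains $\sigma$.

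\emph{The tower.} Divide $[0,1]^{F_{k,\sigma}}$ into cubes of side $2^{-k}$. Let $Z_{k,\sigma}$ be the smallest subcomplex of this cubical complex that contains the projection of $X$. Coordinate projections make the $Z_k$ into a tower of compact systems, with compatible morphisms $X\to Z_k$. Every point of $Z_{k,\sigma}$ is within $2^{-k}$ of the projection of $X$ in the maximum norm. Since $X$ is compact, it follows that $X=\varprojlim_kZ_{k,\sigma}$. After barycentric subdivision, $Z_{k,\sigma}$ is a finite simplicial $\Gamma_\sigma$-complex. So the tower $\OO^{\Gamma_\sigma}(Z_{k,\sigma})$ is pro-null by Theorem~\ref{pronull}.

\emph{The morphism $Z_0\to V$.} Let $u\in Z_{0,\sigma}$ satisfy $u_v>0$ for all $v\in\sigma$. By the minimality of $Z_{0,\sigma}$, there is an $x\in X$ such that $u_q=x_q$ for every $q\in F_{0,\sigma}$ with $x_q\in\{0,1\}$. In particular $x_v>0$ for all $v\in\sigma$. Hence $x\in\cE$, and $f(x)$ lies in the interior of a simplex $\rho\supseteq\sigma$. The vertices of $\rho$ belong to $F_{0,\sigma}$. The point $u$ has coordinate $1$ at one of them, and coordinate $0$ at every vertex in $F_{0,\sigma}-\rho$. So the vertex coordinates of $u$, extended by zero, are those of a point $r_\sigma(u)\in V_\sigma$.

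The map $r_\sigma$ is continuous. It is proper because the set of $u\in Z_{0,\sigma}$ with $u_v\geq\epsilon$ for all $v\in\sigma$ is compact. If $\tau\supseteq\sigma$ and $u_v>0$ for all $v\in\tau$, then $\rho\supseteq\tau$, so the vertices of $\rho$ belong to $F_{0,\tau}$. In that case $r_\sigma(u)$ equals $r_\tau$ of the projection of $u$. The partial maps $r_\sigma:Z_{0,\sigma}\pto V_\sigma$ are also compatible with the action, so they form a morphism $Z_0\to V$.

For every $k$, the composite $X\to Z_k\to Z_0\to V$ is the morphism associated to $f$. Proposition~\ref{key} now shows that $f_*$ is null.
\end{proof}

\subsection{Finite Subgroups}\label{finite}

We use a standard property of inverse limits~\cite[Chapter I, \S5.3]{ms}. Let $T_0\leftarrow T_1\leftarrow\cdots$ be a tower of compact Hausdorff spaces. If a map from $T_j$ to a polyhedron becomes null-homotopic on $\varprojlim T_k$, then it becomes null-homotopic on some $T_k$.

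\begin{proof}[Proof of Theorem~\ref{pronull}]
We argue by induction on the order of $G$. Fix $j$. Since $\varprojlim X_k^G$ is contractible, the polyhedra $X_k^G$ are non-empty, and $X_k^G\to X_j^G$ is null-homotopic for some $k$. The null-homotopy is equivariant, because $G$ acts trivially on both spaces. By Corollary~\ref{formal}(ii), the map $\OO^G(X_k^G)\to\OO^G(X_j)$ is null.

Now use Section~\ref{covers} with $\Lambda=G$, with $P$ the barycentric subdivision of $X_k$, and with $B$ the set of vertices not fixed by $G$. Then $U=X_k-X_k^G$, and every $\sigma\in\Sigma$ has a proper subgroup of $G$ as its stabilizer. By induction, each tower $\OO^{G_\sigma}(X_l)$ is pro-null. Apply Proposition~\ref{key} to the constant systems $X_k\leftarrow X_{k+1}\leftarrow\cdots$ and the restriction $X_k\pto U$. It gives an $l\geq k$ for which
\[ \OO^G(X_l)\to\OO^G(X_k)\to\DD^G(X_k-X_k^G) \]
is null. (If $B$ is empty, as it is for the trivial group, take $l=k$.) By Corollary~\ref{formal}(iii), the first map lifts to $\OO^G(X_k^G)$. Therefore $\OO^G(X_l)\to\OO^G(X_j)$ is null.
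\end{proof}

The main theorem is now proved.

\begin{rema}
The induction never passes through the ordinary cohomology of $X$ or of its orbit spaces. This is useful because $X$ is not assumed to be finite dimensional, and an infinite dimensional \v{C}ech acyclic compactum need not be acyclic for generalized theories; see~\cite{taylor}. Note also that Section~\ref{l} and Theorem~\ref{hp} hold for non-connective $K$-theory. The same argument therefore proves the main theorem of~\cite{rosK}, without using that $K$-theory commutes with infinite products.
\end{rema}

\end{document}
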